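\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{MainThmA}{Theorem A}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem*{Rem*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\gG}{\mathfrak g}
\newcommand{\gM}{\mathfrak M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\dd}{\mathrm d}
\newcommand{\rL}{\mathrm L}
\newcommand{\rH}{\mathrm H}
\newcommand{\poly}{\mathrm{poly}}

\title[Compatibility with cap-products by adjoining one variable]
{Compatibility with cap-products in Tsygan's formality by adjoining one variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short algebraic proof of the theorem of Calaque and Rossi that the tangent map of Shoikhet's formality morphism for Hochschild chains respects cap-products. It covers every smooth manifold and every Maurer--Cartan element with coefficients in a commutative DG algebra.

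The classes whose cap-product is respected form a Lie ideal. After a new variable $t$ is adjoined, this ideal is easily seen to contain $t$, and so it contains every class $\alpha=\pm[\partial_t\wedge\alpha,t]$. No homotopy argument on configuration spaces is needed. The same reasoning gives Kontsevich's compatibility with cup-products.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section*{Introduction}

Let $X$ be a smooth manifold, and let $(\mm,\dd_\mm)$ be a commutative unital DG algebra which is the direct sum of a (pro)nilpotent DG ideal $\nn$ and a unital subalgebra in degree $0$. Kontsevich \cite{K} constructed an $L_\infty$-quasi-isomorphism $\cU$ from polyvector fields to polydifferential operators. Shoikhet \cite{Sh1} constructed a quasi-isomorphism $\cS$ of $L_\infty$-modules from Hochschild chains to differential forms on $\R^d$, and Dolgushev \cite{Dol2} extended it to $X$.

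A {\bf Maurer--Cartan element} (MCE) $\gamma$ of $T^\nn_\poly(X)$, of arbitrary polyvector degrees, deforms the product $\mu$ of functions into a possibly curved $A_\infty$-structure
\[
\widetilde\gamma=\mu+\sum_{n\geq1}\frac1{n!}\,\cU_n(\gamma,\dots,\gamma).
\]
It also determines two tangent quasi-isomorphisms
\begin{align*}
\cU_{\gamma,1}&:\big(T^\mm_\poly(X),\dd_\mm+[\gamma,\ ]\big)\longrightarrow\big(D^\mm_\poly(X),\dd_\mm+[\widetilde\gamma,\ ]\big),\\
\cS_{\gamma,0}&:\big(C^{\poly,\mm}(X),\dd_\mm+\rL_{\widetilde\gamma}\big)\longrightarrow\big(\Omega^\mm(X),\dd_\mm+\rL_\gamma\big).
\end{align*}
We write $\cup$ and $\cap$ for the wedge product and the contraction, and also for the products that $\widetilde\gamma$ defines on Hochschild cochains and chains. Our purpose is to give a new proof of the following result, whose second identity is the main theorem of Calaque and Rossi \cite{CR2}.

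\begin{MainThmA}
The tangent maps are {\bf compatible with cup- and cap-products}: for all classes $\alpha,\beta$ of polyvector fields and all classes $c$ of Hochschild chains, one has in cohomology
\[
\cU_{\gamma,1}(\alpha\cup\beta)=\cU_{\gamma,1}(\alpha)\cup\cU_{\gamma,1}(\beta),\qquad
\cS_{\gamma,0}\big(\cU_{\gamma,1}(\alpha)\cap c\big)=\alpha\cap\cS_{\gamma,0}(c).
\]
In particular, $\cS_{\gamma,0}$ induces an isomorphism of $\rH^\bullet\big(T^\mm_\poly(X),\dd_\mm+[\gamma,\ ]\big)$-modules.
\end{MainThmA}

The first identity goes back to Kontsevich \cite[Section 8]{K}, and Manchon and Torossian \cite{MT} proved it in detail for Poisson structures. The second was conjectured in \cite{Sh1}. For Poisson structures on $\R^d$ it was proved in degree zero by Shoikhet \cite{Sh2} and in all degrees by Calaque and Rossi \cite{CR1}, who then obtained the general case \cite{CR2}. It is an ingredient of the proof of C\u ald\u araru's conjecture \cite{CRVdB} and, in a graded form, of the recent Duflo--Kontsevich theorem for dg manifolds \cite{LSX}.

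These proofs of the two identities all construct a homotopy from a new family of integrals over configuration spaces, and then identify the boundary terms in Stokes' formula. On a manifold one must also show that the homotopy glues. Willwacher \cite{W} later recovered both identities from a homotopy morphism for a much larger operad, which is again built from chains on configuration spaces.

\medskip

We show that Theorem A already follows from the $L_\infty$-relations in one dimension higher. The argument has three steps.
\begin{itemize}
\item[$i)$] In cohomology, the operators $\iota_\alpha=\alpha\cap{}$ obey the {\bf Cartan relation} $[\rL_\alpha,\iota_\beta]=\iota_{[\alpha,\beta]}$, on forms as well as on chains. The tangent map respects the operators $\rL$. Hence the classes $\alpha$ for which it respects $\iota_\alpha$ form a Lie ideal.
\item[$ii)$] Adjoin a variable $t$ which does not occur in $\gamma$. On both sides $\iota_t$ is multiplication by $t$, and the tangent map commutes with it, since no graph can differentiate this factor. So $t$ lies in the ideal.
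\item[$iii)$] Every class $\alpha$ in the original variables equals $\pm[\partial_t\wedge\alpha,t]$, and therefore lies in the ideal too.
\end{itemize}

The Cartan relation is classical, see \cite{G,Ge,TT}. Section \ref{s-1} contains a direct proof for curved $A_\infty$-structures. In Section \ref{s-2} we recall the local formality morphisms and isolate three elementary properties of their graphs. Section \ref{s-3} carries out the three steps for $X=\R^d$. In Section \ref{s-4} we adjoin $t$ to the fibres of the Fedosov resolutions, where the same argument applies. The results we quote are the formality theorems and their globalisation, which are needed to state Theorem A in the first place. Nothing from \cite{CR1,CR2,W} is used.

\begin{Rem*}
That Kontsevich's formul\ae\ do not depend on the dimension is well known, and it underlies the theory of stable formality morphisms \cite{Dol3}. We are not aware of an earlier use of this fact along the lines of $i)$--$iii)$. Dolgushev, Tamarkin and Tsygan \cite{DTT} prove the formality of the whole homotopy calculus, by means of a differently constructed morphism. Their result and that of \cite{W} control higher homotopies, whereas we are concerned only with the cohomological statement above.
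\end{Rem*}

\section*{Notation}

The ground field is $\R$, and all commutators are graded. A $p$-vector field and a cochain with $p$ arguments have degree $p-1$. A $p$-form and a chain $(a_0|\cdots|a_p)$ have degree $-p$.

As in \cite{CR2}, $\mm$ is bounded below. A superscript $\mm$ or $\nn$ denotes the $\nn$-adically completed tensor product with $\mm$ or $\nn$, and operations are extended to it by Koszul's rule. Twisting by MCEs with coefficients in $\nn$ preserves quasi-isomorphisms, because it does not affect the graded pieces of the complete $\nn$-adic filtration.

On polyvector fields we put $\iota_\alpha=\alpha\wedge{}$ and $\rL_\alpha=[\alpha,\ ]$. On forms, $\iota_\alpha$ is the contraction, with $\iota_{\alpha\wedge\beta}=\iota_\alpha\iota_\beta$, and $\rL_\alpha=[\iota_\alpha,\dd]$. In both cases $\iota_\alpha$ has degree $|\alpha|+1$, and
\begin{equation}\tag{C}\label{eq-cartan}
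[\rL_\alpha,\iota_\beta]=\iota_{[\alpha,\beta]}.
\end{equation}
This relation passes to the cohomology of the differential $\dd_\mm+\rL_\gamma$.

\section{The Cartan relation on Hochschild cochains and chains}\label{s-1}

In this Section we define the cup- and cap-products of a curved $A_\infty$-structure, check that they satisfy \eqref{eq-cartan} in cohomology, and draw the consequence on which the proof rests.

\subsection{Operations on cochains and chains}

Let $D$ and $C$ be the spaces of polydifferential operators and of Hochschild chains, either of a manifold or of the algebra $\R[\![y^1,\dots,y^d]\!]$. Chains are understood as jets along the diagonal, as in \cite{Dol2}. We write formul\ae\ for decomposable chains; they extend to jets because the cochains are polydifferential.

In the definitions below, $\pm$ is the Koszul sign of the permutation of symbols that leads from the left-hand side to the given term. A cochain counts with its degree, and each function $a_i$ counts as odd. The {\bf braces} \cite{Ge,GV} and the Gerstenhaber bracket are
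\begin{gather*}
P\{Q_1,\dots,Q_k\}(a_1,\dots,a_n)=\sum\pm P\big(a_1,\dots,Q_1(\dots),\dots,Q_k(\dots),\dots,a_n\big),\\
[P,Q]=P\{Q\}-(-1)^{|P||Q|}Q\{P\}.
\end{gather*}
We regard a chain $c=(a_0|\cdots|a_n)$ as a cyclic word with a marked letter $a_0$, and set
\begin{align*}
P\{c\}&=\sum\pm\big(P(a_{k+1},\dots,a_n,a_0,\dots,a_i)\,|\,a_{i+1}|\cdots|a_k\big),\\
\rL_Pc&=P\{c\}+\sum\pm\big(a_0|\cdots|a_i\,|\,P(a_{i+1},\dots,a_k)\,|\cdots|a_n\big),\\
\Phi_P(Q,c)&=\sum\pm\big(P(a_{k+1},\dots,a_n,a_0,\dots,Q(\dots),\dots,a_i)\,|\,a_{i+1}|\cdots|a_k\big).
\end{align*}
In the first and third lines, $P$ absorbs the marked letter and its value becomes the new marked letter. In the third line, $Q$ is inserted in all possible ways to the right of $a_0$ among the arguments of $P$. The operators $\rL_P$ give the usual action of the Lie algebra $D$ on $C$.

For a cochain $x$ we put $\rL_Px=[P,x]$ and $\Phi_P(Q,x)=P\{Q,x\}$. Thus, for $M=D$ or $M=C$, each cochain $P$ gives an element $\Phi_P$ of degree $|P|$ in $\mathrm{Hom}(D\otimes M,M)$. The Lie algebra $D$ acts on this space by
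\[
(R\cdot\Phi)(Q,x)=\rL_R\Phi(Q,x)-(-1)^{|R||\Phi|}\Phi([R,Q],x)-(-1)^{|R|(|\Phi|+|Q|)}\Phi(Q,\rL_Rx).
\]

\begin{Lem}\label{l-cocycle}
For both choices of $M$, and all cochains $R$ and $P$,
\[
\Phi_{[R,P]}=R\cdot\Phi_P-(-1)^{|R||P|}P\cdot\Phi_R.
\]
\end{Lem}

\begin{proof}
All signs are Koszul signs, so after multiplying the odd cochains by independent odd scalars we may suppose that all cochains are even. It suffices to prove
\begin{equation}\label{eq-sym}
(R\cdot\Phi_P)(Q,x)+\Phi_{P\{R\}}(Q,x)=R\{\Phi_P(Q,x)\}+P\{\Phi_R(Q,x)\}.
\end{equation}
Indeed, the right-hand side is symmetric in $R$ and $P$, and antisymmetrising gives the claim.

Let $x$ be a cochain, and put $\Sigma=P\{R,Q,x\}+P\{Q,R,x\}+P\{Q,x,R\}$. Sorting the terms by the place where each cochain is inserted gives
\begin{align*}
P\{Q,x\}\{R\}&=\Sigma+P\{Q\{R\},x\}+P\{Q,x\{R\}\},\\
P\{R\}\{Q,x\}&=\Sigma+P\{R\{Q\},x\}+P\{Q,R\{x\}\}+P\{R\{Q,x\}\}.
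\end{align*}
By the first line,
\[
(R\cdot\Phi_P)(Q,x)=R\{P\{Q,x\}\}-\Sigma-P\{R\{Q\},x\}-P\{Q,R\{x\}\}.
\]
Adding the second line yields \eqref{eq-sym}.

Now let $x$ be a chain. Let $\Sigma_0$ be the sum of the terms in which $P$ and $Q$ act as in $\Phi_P(Q,x)$, while $R$ acts outside the block absorbed by $P$. Let $\Sigma_1$ be the sum of the terms in which the values of $Q$ and $R$ are two distinct arguments of $P$, and the marked letter is an argument of $P$ or of $R$ lying to the left of $Q$. Then
\begin{align*}
\rL_R\Phi_P(Q,x)&=\Sigma_0+R\{\Phi_P(Q,x)\},\\
\Phi_P(Q,\rL_Rx)&=\Sigma_0+\Sigma_1+\Phi_P(Q\{R\},x),\\
\Phi_{P\{R\}}(Q,x)&=\Sigma_1+\Phi_P(R\{Q\},x)+P\{\Phi_R(Q,x)\}.
\end{align*}
In the first line, $R$ either misses or absorbs the value of $P$. In the second, the value of $R$ stays outside $P$, or is an argument of $P$, or is an argument of $Q$. In the third, $R$ misses the value of $Q$, or absorbs it without the marked letter, or absorbs both. Take the first line minus the second plus the third, and subtract $\Phi_P([R,Q],x)$. The result is \eqref{eq-sym}.
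\end{proof}

\subsection{Cup- and cap-products}\label{ss-1-2}

We now allow coefficients in a graded commutative algebra. Let $\partial$ be a differential which is a derivation of all the operations above, for instance $\partial=\dd_\mm$. Let $m$ be a cochain of degree $1$ with $\partial m+m\{m\}=0$, for instance $m=\widetilde\gamma$. We equip $D$ and $C$ with the differential $\delta=\partial+\rL_m$ and with the products
\begin{equation}\label{eq-prod}
P\cup Q=(-1)^{|P|+1}m\{P,Q\},\qquad P\cap c=(-1)^{|P|}\Phi_m(P,c).
\end{equation}
These are the products of \cite{CR2}, with the signs normalised so that functions act by multiplication when $m=\mu$. In that case $f\cup Q=fQ$ for a function $f$, and
\[
P\cap(a_0|\cdots|a_n)=\big(a_0P(a_1,\dots,a_p)\,|\,a_{p+1}|\cdots|a_n\big)
\]
for a cochain $P$ with $p$ arguments.

\begin{Prop}\label{p-cartan}
The products \eqref{eq-prod} descend to cohomology. The operators $\iota_Q=Q\cup{}$ on $\rH^\bullet(D)$ and $\iota_Q=Q\cap{}$ on $\rH^\bullet(C)$ satisfy \eqref{eq-cartan}.
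\end{Prop}

\begin{proof}
The differential induced on $\mathrm{Hom}(D\otimes M,M)$ satisfies $\delta\Phi_P=\Phi_{\partial P}+m\cdot\Phi_P$. Lemma \ref{l-cocycle} gives $m\cdot\Phi_m=\Phi_{m\{m\}}$. Hence $\delta\Phi_m=0$, which is the first assertion. For a cocycle $R$, the same Lemma gives
\[
\delta\Phi_R=\Phi_{\partial R+[m,R]}+(-1)^{|R|}R\cdot\Phi_m=(-1)^{|R|}R\cdot\Phi_m.
\]
So $R\cdot\Phi_m$ vanishes in cohomology, that is,
\[
\rL_R\Phi_m(Q,x)-(-1)^{|R|(|Q|+1)}\Phi_m(Q,\rL_Rx)=(-1)^{|R|}\Phi_m([R,Q],x).
\]
Multiplying by $(-1)^{|Q|+1}$ for cochains, and by $(-1)^{|Q|}$ for chains, we obtain \eqref{eq-cartan}.
\end{proof}

\subsection{A Lie ideal}

\begin{Lem}\label{l-ideal}
Let $G$ be a graded Lie algebra. Let $M$ and $N$ be $G$-modules, with actions denoted by $\rL$, each equipped with operators $\iota_\beta$ that depend linearly on $\beta\in G$ and satisfy \eqref{eq-cartan}. If $f:M\to N$ is a morphism of $G$-modules of degree $0$, then
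\[
J_f=\{\beta\in G\ :\ f\iota_\beta=\iota_\beta f\}
\]
is a Lie ideal of $G$.
\end{Lem}

\begin{proof}
For homogeneous $\alpha\in G$ and $\beta\in J_f$, the map $f$ commutes with $\rL_\alpha$ and with $\iota_\beta$. It therefore commutes with $[\rL_\alpha,\iota_\beta]=\iota_{[\alpha,\beta]}$.
\end{proof}

\section{The local formality morphisms}\label{s-2}

In this Section, $V$ is either $\R^d$ or its formal completion at the origin, with coordinates $y^1,\dots,y^d$.

\subsection{Graphs and weights}

\begin{Thm}[Kontsevich \cite{K}, Shoikhet \cite{Sh1}]\label{t-KS}
For every $d$, the sums over graphs recalled below are the Taylor components of an $L_\infty$-quasi-isomorphism $\cU:T_\poly(V)\to D_\poly(V)$ and of a quasi-isomorphism $\cS:C^\poly(V)\to\Omega(V)$ of $L_\infty$-modules over $T_\poly(V)$. Here $T_\poly(V)$ acts on chains through $\cU$. The first components are the Hochschild--Kostant--Rosenberg maps; in particular $\cU_1(f)=f$ for a function $f$.
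\end{Thm}

A graph contributing to $\cU_n(\alpha_1,\dots,\alpha_n)$ has $n$ vertices of the first type, which carry the $\alpha_i$. It also has vertices $\overline1,\overline2,\dots$ of the second type, which carry the arguments of the cochain. Every edge starts at a vertex of the first type. To evaluate the graph, one sums over all labellings of the edges by coordinates. The labels of the edges leaving a vertex select a component of its polyvector field, and each edge differentiates the content of its target with respect to its label. The resulting functions are multiplied together.

A graph contributing to $\cS_n(\alpha_1,\dots,\alpha_n;c)$ carries the entries $a_0,a_1,\dots$ of $c$ at $\overline1,\overline2,\dots$. It has one further vertex $0$, with outgoing edges only. Such an edge with label $y^i$ differentiates its target and contributes a factor $\dd y^i$.

Each graph is multiplied by a weight. Up to normalisation, this is the integral over a configuration space of a product of angle forms, one for each edge. We absorb in the weights the signs required by our conventions, cf.~\cite{AMM}; they will play no role. We need only the following facts.
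\begin{itemize}
\item[(G1)] The graphs have no loops (edges from a vertex to itself), and their weights do not depend on $d$.
\item[(G2)] A graph for $\cS$ with an edge from $0$ to $\overline1$ has weight zero.
\item[(G3)] A graph for $\cU$ has weight zero if it has an isolated vertex $v$ and a vertex of the first type other than $v$.
\end{itemize}
Property (G1) is part of the definitions. Property (G2) holds because the angle of an edge leaving $0$ is measured from the ray through $\overline1$ \cite[2.2.3]{Sh1}. In (G3) the integrand is pulled back from the configuration space in which $v$ is omitted. That space has smaller dimension, so the integrand has no component of top degree.

\subsection{Tangent maps}

We abbreviate $T^\mm_\poly(V)$, $D^\mm_\poly(V)$, $C^{\poly,\mm}(V)$, $\Omega^\mm(V)$ to $T$, $D$, $C$, $\Omega$. For a MCE $\kappa$ of $T^\nn_\poly(V)$ we put
\begin{equation}\label{eq-mus}
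\begin{gathered}
m=\mu+\sum_{n\geq1}\frac1{n!}\,\cU_n(\kappa,\dots,\kappa),\\
u(\alpha)=\sum_{n\geq0}\frac1{n!}\,\cU_{n+1}(\kappa,\dots,\kappa,\alpha),\qquad
s(c)=\sum_{n\geq0}\frac1{n!}\,\cS_n(\kappa,\dots,\kappa;c).
\end{gathered}
\end{equation}
The differential is $\delta=\dd_\mm+\rL_\kappa$ on $T$ and $\Omega$, and $\delta=\dd_\mm+\rL_m$ on $D$ and $C$. The quasi-isomorphisms $u$ and $s$ are the first components of the $L_\infty$-morphisms twisted by $\kappa$, see \cite[Section 2]{Dol2}. The next components are homotopies which show that, in cohomology,
\begin{equation}\label{eq-lie}
u[\alpha,\beta]=[u\alpha,u\beta],\qquad s(\rL_{u\alpha}c)=\rL_\alpha s(c).
\end{equation}

\section{The compatibility with products in the local case}\label{s-3}

We keep the notation of Section \ref{s-2}, and prove Theorem A for $V$.

\subsection{One more variable}

Let $V^+$ be the space of dimension $d+1$ with coordinates $y^1,\dots,y^d,t$. A superscript $+$ indicates objects on $V^+$. Let $j$ denote each of the four inclusions
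\[
T\to T^+,\qquad D\to D^+,\qquad C\to C^+,\qquad\Omega\to\Omega^+.
\]
It pulls back chains and forms along the projection $V^+\to V$, and it lets polyvector fields and cochains act with $t$ as a parameter. Then $j\kappa$ is a MCE, and we define $m^+$, $u^+$, $s^+$, the differentials and the products on $V^+$ by means of $j\kappa$.

For a cochain $P$, we write $tP$ for $P$ with its value multiplied by $t$. For a chain we put $t(a_0|a_1|\cdots)=(ta_0|a_1|\cdots)$.

\begin{Lem}\label{l-t}
The following identities hold at the level of complexes, for all $\alpha\in T^+$, $P\in D^+$ and $c\in C^+$.
\begin{itemize}
\item[$a)$] $m^+=jm$, \ $u^+j=ju$ \ and \ $s^+j=js$.
\item[$b)$] $u^+(t\alpha)=t\,u^+(\alpha)$ \ and \ $s^+(tc)=t\,s^+(c)$.
\item[$c)$] $u^+(t)=t$, \ $t\cup P=tP$ \ and \ $t\cap c=tc$.
\end{itemize}
\end{Lem}

\begin{proof}
The polyvector field $j\kappa$ does not involve $\partial_t$. Hence, in a non-zero term of \eqref{eq-mus}, \emph{no edge leaving a copy of $j\kappa$ has the label $t$}.

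$a)$ The same is true of an edge leaving any polyvector field in the image of $j$. An edge leaving $0$ with label $t$ gives zero when all the data are independent of $t$. Only the labels $y^i$ remain, and the weights are those of $V$ by (G1).

$b)$ As there are no loops, every edge that ends at the vertex carrying $t\alpha$ starts at a copy of $j\kappa$. By (G2), the same holds for the vertex $\overline1$, which carries $ta_0$. The factor $t$ is therefore never differentiated.

$c)$ Consider a graph for $\cU$ in which one vertex, of either type, carries the function $t$, and all other vertices of the first type carry $j\kappa$. Suppose that there is at least one copy of $j\kappa$. No edge leaves the vertex carrying $t$. An edge ending there applies some $\partial/\partial y^i$ to $t$ and gives zero. If there is no such edge, the weight is zero by (G3).

It follows that $u^+(t)=\cU_1(t)=t$, and that $m^+-\mu$ vanishes whenever one of its arguments is $t$. So only $\mu$ contributes to $t\cup P$ and $t\cap c$.
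\end{proof}

\begin{Lem}\label{l-j}
\begin{itemize}
\item[$a)$] The maps $j$ commute with the differentials and the products. They are injective on $\rH^\bullet(D)$ and on $\rH^\bullet(\Omega)$.
\item[$b)$] The function $t$ is a cocycle of $T^+$. If $\alpha$ is a cocycle of $T$, then $\partial_t\wedge j\alpha$ is a cocycle of $T^+$, and $[\partial_t\wedge j\alpha,t]=\pm j\alpha$.
\end{itemize}
\end{Lem}

\begin{proof}
$a)$ The maps $j$ preserve wedge products, contractions, braces and the operations $\rL$ and $\Phi$. Since $m^+=jm$, the first assertion follows.

On forms, a left inverse of $j$ is the pull-back to the hyperplane $t=0$. On cochains, a left inverse is obtained by evaluating on functions independent of $t$ and then setting $t=0$. Both are chain maps, since $j\kappa$ and $jm$ involve neither $t$ nor $\partial_t$.

$b)$ For the same reason $[j\kappa,t]=0=[j\kappa,\partial_t]$. So $t$ and $\partial_t$ are cocycles, and so is $\partial_t\wedge j\alpha$. Finally, $[t,\partial_t]=-1$ and $[t,j\alpha]=0$ give $[t,\partial_t\wedge j\alpha]=-j\alpha$.
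\end{proof}

\subsection{End of the proof in the local case}

\begin{Prop}\label{p-main}
For all $\alpha,\beta\in\rH^\bullet(T)$ and $c\in\rH^\bullet(C)$,
\[
u(\alpha\cup\beta)=u(\alpha)\cup u(\beta),\qquad s\big(u(\alpha)\cap c\big)=\alpha\cap s(c).
\]
\end{Prop}

\begin{proof}
Put $G=\rH^\bullet(T^+)$. It acts on itself and on $\rH^\bullet(\Omega^+)$ by the usual operators $\rL_\beta$ and $\iota_\beta$. We let it act on $\rH^\bullet(D^+)$ and $\rH^\bullet(C^+)$ by $\rL_{u^+\beta}$ and $\iota_{u^+\beta}$. By Proposition \ref{p-cartan} and by \eqref{eq-lie} for $V^+$, relation \eqref{eq-cartan} holds in all four modules, and
\[
u^+:G\longrightarrow\rH^\bullet(D^+),\qquad s^+:\rH^\bullet(C^+)\longrightarrow\rH^\bullet(\Omega^+)
\]
are morphisms of $G$-modules. By Lemma \ref{l-ideal}, $J=J_{u^+}\cap J_{s^+}$ is a Lie ideal of $G$.

By Lemma \ref{l-t} $c)$, the operator $\iota$ attached to $t$ is multiplication by $t$ in each of the four modules. Hence $t\in J$ by Lemma \ref{l-t} $b)$. Lemma \ref{l-j} $b)$ now shows that
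\[
j\alpha=\pm[\partial_t\wedge j\alpha,t]\in J.
\]
Using Lemma \ref{l-t} $a)$ and Lemma \ref{l-j} $a)$, we obtain
\begin{gather*}
j\,u(\alpha\cup\beta)=u^+(j\alpha\cup j\beta)=u^+(j\alpha)\cup u^+(j\beta)=j\big(u(\alpha)\cup u(\beta)\big),\\
j\,s\big(u(\alpha)\cap c\big)=s^+\big(u^+(j\alpha)\cap jc\big)=j\alpha\cap s^+(jc)=j\big(\alpha\cap s(c)\big).
\end{gather*}
The injectivity of $j$ concludes the proof.
\end{proof}

Taking $\kappa=\gamma$, we get Theorem A for the morphisms of Kontsevich and Shoikhet on $\R^d$. When $\mm=\R[\![\hbar]\!]$ and $\gamma$ is a formal Poisson structure, this is Shoikhet's conjecture.

\begin{Rem}
The angle forms entered only through (G1)--(G3). Proposition \ref{p-main} therefore holds for every system of weights that satisfies these three conditions and Theorem \ref{t-KS}.
\end{Rem}

\section{Proof of the main result}\label{s-4}

Let $X$ be a manifold of dimension $d$, and let $V$ be the formal completion of $\R^d$. We first prove the compatibility on the Fedosov resolutions, and then transfer it to $X$.

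\subsection{Fedosov resolutions}\label{ss-4-1}

We recall the following facts from \cite{Dol1,Dol2}. Let $\gG_1$, $\gG_2$, $\gM_1$, $\gM_2$ be the spaces of differential forms on $X$ with values in the bundles associated to the frame bundle of $X$, with respective fibres $T_\poly(V)$, $D_\poly(V)$, $\Omega(V)$, $C^\poly(V)$.

\begin{itemize}
\item[(F1)] A torsion-free connection on $X$ determines a flat {\bf Fedosov connection} $\nabla$ on these bundles. In a chart $U$ it reads $\dd+\rL_{\omega_U}$, where $\omega_U$ is a $1$-form with values in vector fields on $V$ which satisfies the Maurer--Cartan equation. On an overlap, and in a common trivialisation, two such forms differ by a $1$-form with values in linear vector fields.

\item[(F2)] There are quasi-isomorphisms
\[
T_\poly(X)\to\gG_1,\quad D_\poly(X)\to\gG_2,\quad\Omega(X)\to\gM_1,\quad C^\poly(X)\to\gM_2,
\]
all denoted by $\lambda$, whose images are the flat sections. The targets carry the differential $\nabla$, to which the Hochschild differential is added for $\gG_2$ and $\gM_2$. On functions, $\lambda$ identifies the algebra of jets at each point with $\R[\![y^1,\dots,y^d]\!]$. In general, $\lambda$ expresses the jet of an object in these formal coordinates.

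\item[(F3)] In every dimension, $\cU$ and $\cS$ are equivariant under linear changes of coordinates. For $n\geq2$, the component $\cU_n$ vanishes if all its arguments are vector fields, or if one of them is a linear vector field. For $n\geq1$, the component $\cS_n$ vanishes if one of its polyvector arguments is a linear vector field.
\end{itemize}

By (F3), $\cU$ sends the MCE $\omega_U$ to itself, and the Taylor components of the twists of $\cU$ and $\cS$ by $\omega_U$ do not change when a $1$-form with values in linear vector fields is added to $\omega_U$. These twists therefore glue to $L_\infty$-morphisms
\[
\mathfrak U:\gG_1\longrightarrow\gG_2,\qquad\mathfrak S:\gM_2\longrightarrow\gM_1,
\]
which are quasi-isomorphisms \cite{Dol1,Dol2}.

Wedge products, contractions and the operations of Section \ref{s-1} are local and independent of coordinates. Hence $\nabla$ is a derivation of each of them, and $\lambda$ preserves each of them.

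\subsection{The compatibility on the resolutions}

Let $\gamma$ be a MCE of $T^\nn_\poly(X)$. Put
\[
\gamma_1=\lambda(\gamma),\qquad\gamma_2=\sum_{n\geq1}\frac1{n!}\,\mathfrak U_n(\gamma_1,\dots,\gamma_1).
\]
We now write $T$, $D$, $\Omega$, $C$ for $\gG_1^\mm$, $\gG_2^\mm$, $\gM_1^\mm$, $\gM_2^\mm$, with differentials twisted by $\gamma_1$ and $\gamma_2$. Subsection \ref{ss-1-2} applies with $\partial=\nabla+\dd_\mm$ and $m=\mu+\gamma_2$. Let $u:T\to D$ and $s:C\to\Omega$ be the tangent maps of $\mathfrak U$ and $\mathfrak S$ at $\gamma_1$.

\begin{Prop}\label{p-fed}
The identities of Proposition \ref{p-main} hold for these maps $u$ and $s$.
\end{Prop}

\begin{proof}
Replace the fibre $V$ by $V^+$, letting $\mathrm{GL}_d$ fix $t$, and replace $\omega_U$ by $j\omega_U$. These forms satisfy the Maurer--Cartan equation and differ on overlaps by linear vector fields. By (F3) in dimension $d+1$, the twisted morphisms again glue. Twisting further by $j\gamma_1$, we obtain global complexes $T^+$, $D^+$, $\Omega^+$, $C^+$ and tangent maps $u^+$, $s^+$. They satisfy \eqref{eq-cartan} and \eqref{eq-lie} in cohomology, by Proposition \ref{p-cartan} and the $L_\infty$-relations.

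The sections $t$ and $\partial_t$, the maps $j$, and the two left inverses in the proof of Lemma \ref{l-j} are $\mathrm{GL}_d$-equivariant, so they are globally defined. The identities in Lemmata \ref{l-t} and \ref{l-j}, including the fact that the left inverses are chain maps, can therefore be checked in a chart $U$.

Twisting by $\omega_U$ and then by $\gamma_1$ is the same as twisting by $\kappa=\omega_U+\gamma_1$. So over $U$ the differentials and the maps $u$, $s$ are those of Section \ref{s-2} for this $\kappa$, with coefficients in $\mm$-valued forms on $U$. The cochain $m$ differs from the one in \eqref{eq-mus} by $\omega_U$. This does not affect the products, since $\omega_U$ has only one argument. The same holds for $V^+$ and $j\kappa$. Thus Lemmata \ref{l-t} and \ref{l-j} remain valid.

The proof of Proposition \ref{p-main} used only these two Lemmata, Lemma \ref{l-ideal}, and the relations \eqref{eq-cartan} and \eqref{eq-lie}. It applies word for word.
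\end{proof}

\subsection{End of the proof of Theorem A}

We recall how the global morphisms are obtained from $\mathfrak U$ and $\mathfrak S$. Let $\R[r,\dd r]$ be the algebra of polynomial forms on the interval, and let $e_0$, $e_1$ be the evaluations at its endpoints. The global morphism $\cU:T_\poly(X)\to D_\poly(X)$ is chosen so that $\lambda\cU$ is homotopic to $\mathfrak U\lambda$. For instance, one may compose $\mathfrak U\lambda$ with any quasi-inverse of $\lambda$, as in \cite[Section 8]{CR2}. So there is an $L_\infty$-morphism
\[
H:T_\poly(X)\longrightarrow\gG_2[r,\dd r],\qquad e_0H=\mathfrak U\lambda,\quad e_1H=\lambda\cU.
\]
The global morphism $\cS$ is the composite of the zigzag
\[
C^\poly(X)\xrightarrow{\ \lambda\ }\gM_2\xleftarrow{\ e_1\ }\gM_2[r,\dd r]\xrightarrow{\ e_0\ }\gM_2\xrightarrow{\ \mathfrak S\ }\gM_1\xleftarrow{\ \lambda\ }\Omega(X)
\]
of quasi-isomorphisms of $L_\infty$-modules, the backward arrows being inverted up to homotopy. Here $T_\poly(X)$ acts on the six terms through $\cU$, $\lambda\cU$, $H$, $\mathfrak U\lambda$, $\lambda$ and the identity, respectively. What follows is valid for all such choices.

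Twist all these maps by $\gamma$. The image $h$ of $\gamma$ under $H$ is a MCE of $\gG_2^\nn[r,\dd r]$, with
\[
e_0(\mu+h)=\mu+\gamma_2,\qquad e_1(\mu+h)=\lambda(\widetilde\gamma).
\]
The twisted maps $\lambda$, $e_0$, $e_1$ are still quasi-isomorphisms. Since $e_0H_{\gamma,1}=u\lambda$ and $e_1H_{\gamma,1}=\lambda\cU_{\gamma,1}$, we have in cohomology
\begin{equation}\label{eq-zigzag}
\cU_{\gamma,1}=(\lambda^{-1}e_1e_0^{-1})\,u\,\lambda,\qquad
\cS_{\gamma,0}=\lambda^{-1}\,s\,(e_0e_1^{-1}\lambda).
\end{equation}
These are the descriptions of the tangent maps used in \cite[Section 8]{CR2}, where $e_1e_0^{-1}$ appears as a gauge transformation.

Equip $\gG_2^\mm[r,\dd r]$ and $\gM_2^\mm[r,\dd r]$ with the products \eqref{eq-prod} for $m=\mu+h$. The maps $\lambda$, $e_0$, $e_1$ preserve the braces and the operations $\Phi$, and they match the cochains $m$ on their sources and targets. Hence they preserve $\cup$ and $\cap$ at the level of complexes. On polyvector fields and forms, $\lambda$ preserves the wedge product and the contraction.

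Thus the outer factors in \eqref{eq-zigzag} are isomorphisms which identify the products on $X$ with the products on the resolutions. Under these identifications $\cU_{\gamma,1}$ and $\cS_{\gamma,0}$ become $u$ and $s$, and the two identities of Theorem A become those of Proposition \ref{p-fed}. As $\cS_{\gamma,0}$ is a quasi-isomorphism, it induces an isomorphism of modules. \qed

\begin{Rem}
A second cap-product is obtained by inserting $Q$ to the left of the marked letter in the definition of $\Phi_P(Q,c)$, and using the sign $(-1)^{|P|+1}$ in \eqref{eq-prod}. The proof of Lemma \ref{l-cocycle} holds with left and right exchanged, and $t$ again acts by multiplication. So Theorem A is true for this product as well. In particular, the two cap-products agree in cohomology.
\end{Rem}

\end{document}
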